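# An invariant contour for the hypergeometric Plancherel formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Opdam's Plancherel formula for the hypergeometric functions of a root system with negative multiplicities. The inverse transform is written as an integral over a Weyl group invariant contour. A shift operator reduces the inversion formula to positive multiplicities, and the Plancherel measure is then obtained from residues at simple poles.

## 1. Introduction

We begin by fixing notation and recalling the problem. The last paragraphs of this section describe the proof and its relation to earlier work.

Let $\mathfrak a$ be an $n$-dimensional Euclidean space with complexification $\mathfrak h$, and let $R\subset\mathfrak a^*$ be a reduced irreducible crystallographic root system of rank $n$. We write $W$ for the Weyl group, $R_+$ for a positive system, $S$ for its simple roots and $\mathfrak a_\pm$ for the positive and negative chambers. The root, coroot and weight lattices are $Q$, $Q^\vee$ and $P$. The measure $dx$ on $\mathfrak a$ gives $Q^\vee$ covolume 1. For a $W$-invariant function $k$ on $R$ put
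$$\rho(k)=\tfrac12\sum_{\alpha>0}k_\alpha\alpha,\qquad \delta(k;x)=\prod_{\alpha>0}|2\sinh\tfrac12\alpha(x)|^{2k_\alpha}.$$
The problem is to decompose $L_2(\mathfrak a,\delta\,dx)^W$ under the operator $L(k)=\delta^{-1}\nabla\cdot\delta\nabla$. For $k\ge0$ this was done in [8]. In [9] Opdam treated the case
$$k_\alpha<0\quad(\alpha\in R),\qquad \rho(k)(\beta^\vee)+k_\beta+1>0,\tag{1.1}$$
where $\beta$ is the highest short root.

By [2, Corollary 2.2], $\delta$ is integrable if $k<0$ and $1+\frac1n\sum_{\alpha\in R}k_\alpha>0$. This is the same condition as (1.1). Indeed, the map $\lambda\mapsto\sum_{\alpha\in R}k_\alpha\lambda(\alpha^\vee)\alpha$ commutes with $W$, so it is the scalar $\frac2n\sum k_\alpha$. Apply it to $\beta$ and evaluate on $\beta^\vee$. Since $\beta(\alpha^\vee)\in\{0,1\}$ for positive $\alpha\ne\beta$, we get $\rho(k)(\beta^\vee)+k_\beta=\frac1n\sum k_\alpha$.

The main result of [9] is its Plancherel Theorem 5.5, with the measure described in its Theorem 3.4. We prove it as Theorem 5.2 and Proposition 5.3 below. The proof in [9] rests on Heckman and Opdam's analysis of Yang's system [3], with its local residue distributions and its classification of residual subspaces. It then reworks the proof of inversion in [8], and obtains surjectivity by induction over the centers of the residual subspaces.

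Much of this work is needed because wave packets are defined with the non-invariant kernel $1/c(\lambda)$. We show that they are also integrals of the invariant kernel $1/(c(\lambda)c(-\lambda))$ over one explicit invariant contour (Lemma 4.2). Only simple poles are met when this contour is moved, so the outcome is a signed measure from the start. Its positivity and the surjectivity of the transform both follow from the Stone–Weierstrass theorem. No result of [3] or [9] is used. Besides [2], we quote the standard facts listed in Section 2 and Vinberg's open orbit theorem. One counting inequality is checked by hand for the types $B$, $C$, $F_4$ and $G_2$.

Several ingredients have precedents. Moving contours to the centers of residual subspaces is the method of [3], which goes back to Langlands. Shift operators are used for estimates in [9], and the first identity in (4.3) appears for type $BC$ in Honda, Oda and Shimeno [6]. The statement of Proposition 3.1 is known: it is obtained by classification in [3] and from the harmonic analysis of affine Hecke algebras in [11]. Our simply laced argument for it comes from Bala–Carter theory, a connection noted in both papers. The cancellation in Lemma 4.2 is the one behind Solomon's alternating sums [13], and weights on the Coxeter complex occur in the residue calculus of [1]. We do not know of an earlier use of the contour itself.

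Section 2 collects what we need about eigenfunctions, and Section 3 treats residues. In Section 4 we introduce the contour and prove the Paley–Wiener theorem. The Plancherel formula follows in Section 5.

## 2. On the hypergeometric functions

Put
$$\tilde c(\lambda,k)=\prod_{\alpha>0}\frac{\Gamma(\lambda(\alpha^\vee))}{\Gamma(\lambda(\alpha^\vee)+k_\alpha)},\qquad c(\lambda,k)=\frac{\tilde c(\lambda,k)}{\tilde c(\rho(k),k)},\qquad \mu(\lambda,k)=\frac1{c(\lambda,k)c(-\lambda,k)}.$$
The function $\mu$ is $W$-invariant. Let $\omega$ be the Lebesgue measure on $i\mathfrak a^*$, and on its translates, for which $2\pi iP$ has covolume 1. Let $PW$ be the space of entire functions $\phi$ on $\mathfrak h^*$ such that, for some $r$ and all $N$,
$$|\phi(\lambda)|\le C_N(1+|\lambda|)^{-N}e^{r|\operatorname{Re}\lambda|}.$$
Polynomial growth and rapid decrease on a tube are always meant locally uniformly in $\operatorname{Re}\lambda$. We often use that $\Gamma(z+a)/\Gamma(z)\sim z^a$ as $z\to\infty$ in a right half plane.

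We quote four facts. For (A)–(C) see [4, Part I, Chapters 3 and 4] and [10].

**(A)** For generic $\lambda$, the Harish-Chandra series on $\mathfrak a_-$ is
$$\Phi(\lambda,k;x)=\delta(k;x)^{-1/2}\sum_{\eta\in Q_+}a_\eta e^{(\lambda+\eta)(x)},$$
where $a_0=1$, $a_\eta=0$ for $\eta\notin Q_+$, and
$$(2\lambda+\eta,\eta)\,a_\eta=\sum_{\alpha>0}k_\alpha(k_\alpha-1)(\alpha,\alpha)\sum_{j\ge1}j\,a_{\eta-j\alpha}.\tag{2.1}$$
The function $\tilde F(\lambda,k;x)=\sum_w\tilde c(-w\lambda,k)\Phi(w\lambda,k;x)$ extends to an analytic function of $(\lambda,k,x)$, $x\in\mathfrak a$. It is entire in $(\lambda,k)$ and $W$-invariant in both $\lambda$ and $x$. The hypergeometric function is $F=\tilde F/\tilde c(\rho(k),k)$. For real $k$ we have $\overline{F(\lambda,k;x)}=F(\bar\lambda,k;x)$.

**(B)** Let $k>0$, let $\eta\in P$ be dominant, and put $m_\eta=\sum_{\xi\in W\eta}e^\xi$. Then $\tilde F(\eta+\rho(k),k)$ equals $\tilde c(\eta+\rho(k),k)\,m_\eta$ plus a linear combination of the $m_{\eta'}$ with dominant $\eta'<\eta$.

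**(C)** Let $D_\xi(k)$ be the Cherednik operators and $\Delta=\prod_{\alpha>0}2\sinh\frac12\alpha$. The shift operators
$$Gf=(-1)^{|R_+|}\Delta^{-1}\prod_{\alpha>0}(D_{\alpha^\vee}(k)+k_\alpha)f,\qquad G^*g=\prod_{\alpha>0}(D_{\alpha^\vee}(k)-k_\alpha)(\Delta g)$$
act continuously on $C^\infty(\mathfrak a)^W$, preserve $C_c^\infty(\mathfrak a)^W$, and depend polynomially on $k$. For all $k$,
$$G\tilde F(\lambda,k)=\prod_{\alpha\in R}(\lambda(\alpha^\vee)+k_\alpha)\,\tilde F(\lambda,k+1),\qquad G^*\tilde F(\lambda,k+1)=\tilde F(\lambda,k).\tag{2.2}$$
For $k>0$ and compactly supported $f$,
$$\int_{\mathfrak a}(Gf)\,g\,\delta(k+1)\,dx=\int_{\mathfrak a}f\,(G^*g)\,\delta(k)\,dx.\tag{2.3}$$

Whenever $\delta(k)$ is locally integrable, the Fourier transform of $f\in C_c^\infty(\mathfrak a)^W$ is
$$\mathcal F_kf(\lambda)=\int_{\mathfrak a}f(x)F(-\lambda,k;x)\,\delta(k;x)\,dx.$$

**(D)** ([8, Sections 6, 8 and 9]; for the estimate see also [12].) Let $k>0$. Every $x$-derivative of $F(\lambda,k;x)$ has polynomial growth in $\lambda$, locally uniformly in $x$. The map $\mathcal F_k:C_c^\infty(\mathfrak a)^W\to PW^W$ is bijective, with inverse
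$$\mathcal J_k\phi(x)=|W|^{-2}\int_{i\mathfrak a^*}\phi(\lambda)F(\lambda,k;x)\mu(\lambda,k)\,d\omega.$$

*From now on $k$ satisfies (1.1), and we often omit it from the notation.* All residues will be taken over the open, convex, $W$-invariant set
$$U=\{\lambda\in\mathfrak a^*: |\lambda(\alpha^\vee)|<1+k_\alpha\ \text{ for all }\alpha\in R\}.$$

**Lemma 2.1.** *For $\alpha>0$, the numbers $\rho(k)(\alpha^\vee)$ and $\rho(k)(\alpha^\vee)+k_\alpha$ lie in $(-1,0)$. There is a point $p\in U$ with $p(\alpha^\vee)>|k_\alpha|$ for all $\alpha>0$.*

*Proof.* Put $\sigma=-\rho(k)$, so that $\sigma(\alpha^\vee)=|k_\alpha|$ for simple $\alpha$. Any positive coroot can be lowered to a simple one by simple reflections. Hence $\sigma(\alpha^\vee)\ge|k_\alpha|$ for all $\alpha>0$.

We also have $\sigma(\alpha^\vee)+|k_\alpha|\le\sigma(\beta^\vee)+|k_\beta|<1$. This is clear for $\alpha\in W\beta$. Otherwise $\alpha$ is conjugate to the highest root $\theta$, and $\beta^\vee-\theta^\vee=-r_\beta\theta^\vee$ is a positive coroot in $W\alpha^\vee$. Thus $\sigma(\alpha^\vee)+|k_\alpha|\le\sigma(\theta^\vee)+\sigma(\beta^\vee-\theta^\vee)=\sigma(\beta^\vee)$. Take $p=(1+\epsilon)\sigma$ with $\epsilon>0$ small. ∎

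We fix such a point $p$. The lemma also shows that $k+1>0$, and that $\tilde c(\rho(k),k)$ is finite and nonzero.

**Lemma 2.2.**

1. *Every $x$-derivative of $F(\lambda;x)$ has polynomial growth in $\lambda$, locally uniformly in $x$.*
2. *For $x\in\mathfrak a_-$, the function $\Phi(\lambda;x)$ is holomorphic on $\operatorname{Re}\lambda\in U+\overline{\mathfrak a^*_+}$, and satisfies $|\Phi(\lambda;x)|\le C_xe^{\operatorname{Re}\lambda(x)}$ there.*

*Proof.* Part (1) follows from (D) for $k+1$, formula (2.2) and the continuity of $G^*$.

Part (2) is Gangolli's argument (cf. [5, Chapter IV]). Write $\eta\in Q_+$ as a sum of as few roots $\alpha_j$ as possible. Then $(\alpha_i,\alpha_j)\ge0$, since otherwise $\alpha_i+\alpha_j$ would be a root or zero. With $\epsilon=\min|k_\alpha|$, we get for $v\in U$
$$2|(v,\eta)|\le\sum_j|v(\alpha_j^\vee)|\,|\alpha_j|^2\le(1-\epsilon)|\eta|^2.$$
So $|(2\lambda+\eta,\eta)|\ge\epsilon|\eta|^2$ on the given domain. By (2.1), the numbers $b_\eta=|a_\eta|e^{\eta(x)/2}$ satisfy $b_\eta\le C|\eta|^{-2}\max_{\eta'<\eta}b_{\eta'}$, with $C$ independent of $\lambda$ and $\eta$. Since $C|\eta|^{-2}\le1$ for all but finitely many $\eta$, the $b_\eta$ are uniformly bounded. The assertion follows. ∎

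## 3. Residual subspaces, and residues at simple poles

For an affine subspace $L\subset\mathfrak a^*$, let $V^L$ be its direction and $c_L$ its point nearest to $0$, called its center. Put $L^{temp}=c_L+iV^L$. Let $R_L$ be the set of roots orthogonal to $V^L$, and define
$$o(L)=\#\{\alpha\in R_L: L(\alpha^\vee)+k_\alpha=0\}-\#\{\alpha\in R_L:L(\alpha^\vee)=0\}.$$
*Residual subspaces* are defined recursively, as in [3] and [9]. The space $\mathfrak a^*$ is residual, and a hyperplane $L$ in a residual subspace $M$ is residual if $o(L)\ge o(M)+1$.

A residual subspace $L$ is thus an intersection of hyperplanes $\lambda(\alpha^\vee)+k_\alpha=0$, and $c_L$ lies in the span of the roots $\alpha$ involved. In particular there are finitely many residual subspaces. Let $\omega_L$ be the Lebesgue measure on $L^{temp}$, and on its translates, for which $i(V^L\cap2\pi P)$ has covolume 1. If $L$ is a point, $\omega_L$ is the unit mass.

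**Proposition 3.1.** *Let $\Sigma$ be a reduced crystallographic root system of rank $r$, with a nowhere vanishing real multiplicity function $\kappa$. For $\lambda$ in the real span of $\Sigma$ we have*
$$o:=\#\{\alpha\in\Sigma:\lambda(\alpha^\vee)=\kappa_\alpha\}-\#\{\alpha\in\Sigma:\lambda(\alpha^\vee)=0\}\le r.$$
*If equality holds, then $-\lambda\in W(\Sigma)\lambda$.*

*Proof.* We may assume that $\Sigma$ is irreducible.

*Simply laced types.* Let $\mathfrak g$ be the complex simple Lie algebra with roots $\Sigma^\vee$, and regard $h=\lambda/\kappa$ as an element of its Cartan subalgebra. If $\mathfrak g_j$ is the $j$-eigenspace of $\operatorname{ad}h$, then $o-r=\dim\mathfrak g_1-\dim\mathfrak g_0$. Vinberg's theorem [7, Theorem 10.19] says that in a $\mathbf Z$-graded semisimple Lie algebra the group of degree 0 has an open orbit in degree 1. Applied to the semisimple part of $\bigoplus_{j\in\mathbf Z}\mathfrak g_j$, it gives $e\in\mathfrak g_1$ with $[\mathfrak g_0,e]=\mathfrak g_1$. Hence $o\le r$.

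If $o=r$, then $\operatorname{ad}e:\mathfrak g_0\to\mathfrak g_1$ is bijective. By duality under the Killing form, so is $\operatorname{ad}e:\mathfrak g_{-1}\to\mathfrak g_0$. Thus $2h=[e,f]$ for some $f\in\mathfrak g_{-1}$, and $(e,2h,f)$ is an $\mathfrak{sl}_2$-triple. So $h$ and $-h$ are conjugate under the adjoint group, and therefore under $W(\Sigma)$.

In the remaining types $-1\in W(\Sigma)$, so only the inequality needs proof. Write $o=o'+o''$ for the contributions of the two orbits of coroots. Nothing changes if one orbit is rescaled together with its multiplicity, or if a multiplicity changes sign.

*Type $G_2$.* Both orbits have type $A_2$, so $o',o''\le2$. Suppose that one of them, say $o'$, equals 2. The equality case for $A_2$ shows that $\lambda$ is proportional to a root of that orbit. The coroots of the other orbit then take values $0,0,s,s,-s,-s$ on $\lambda$, so $o''\le0$.

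*Types $B_r$ and $C_r$.* We may take the coroots to be the forms $\pm x_i\pm x_j$ with multiplicity 1, and $\pm x_i$ with multiplicity $a>0$. Let $m(t)$ count how many of the $2r$ numbers $\pm x_i(\lambda)$ equal $t$, and put $E=\sum_{t\in\mathbf R}(m(t+1)-m(t))^2$. Among the forms $\pm x_i\pm x_j$, the values 1 and 0 occur respectively
$$\tfrac12\Big(\sum_t m(t)m(t+1)-m(\tfrac12)\Big)\quad\text{and}\quad\tfrac12\Big(\sum_t m(t)^2-2r-m(0)\Big)$$
times. Hence
$$o'=r-\tfrac14E+\tfrac12m(0)-\tfrac12m(\tfrac12),\qquad o''=m(a)-m(0).\tag{3.1}$$
We must show that $E\ge4m(a)-2m(0)-2m(\frac12)$. Now $E$ is at least the variation $\sum_t|m(t+1)-m(t)|$. If $2a\notin\mathbf Z$, the variation is at least $2m(a)$ along each of the two progressions $\pm a+\mathbf Z$. If $2a\in\mathbf Z$, the progression $a+\mathbf Z$ passes through $-a\le s\le a$ for some $s\in\{0,\frac12\}$. The variation along it is then at least $4m(a)-2m(s)$.

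*Type $F_4$.* Suppose that $o\ge5$. Rescaling interchanges the two orbits, so we may assume that $o'\ge3$ and that $o'$ belongs to the long forms. The short forms fall into three orthogonal frames, each of which makes up a $B_4$ with the long forms. Accordingly $o''=o_1+o_2+o_3$ with $o_j\le4-o'$. This forces $o'=3$, all $o_j\ge0$, and some $o_j=1$.

Use the coordinates of a frame with $o_j=1$, so that $m(a)=m(0)+1$. If $m(0)>0$, then $\lambda=(a,a,a,0)$ up to a signed permutation. Then $E\ge18$, and (3.1) contradicts $o'=3$. So $m(0)=0$, and (3.1) gives $E=4-2m(\frac12)$.

Split the support of $m$ into maximal strings $t,t+1,\dots,t+l$. Each string contributes at least 2 to $E$, with equality only if $m=1$ on it. If $m(\frac12)>0$, there is therefore just one string. If $m(\frac12)=0$, no string is symmetric about 0, so there are exactly two, opposite to each other. In both cases $m\le1$, and $\lambda=(t,t+1,t+2,t+3)$ up to a signed permutation. No long form vanishes at $\lambda$, but the short form $\frac12(x_1-x_2-x_3+x_4)$ does. In the frame containing this form we thus have $m(a)\le1$ and $m(0)\ge2$. Its contribution $o_j$ is negative, a contradiction. ∎

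**Corollary 3.2.** *Let $M$ be residual.*

1. *We have $o(M)=\operatorname{codim}M$, and $w_Mc_M=-c_M$ for some $w_M\in W(R_M)$. In particular $-\bar\lambda=w_M\lambda$ for $\lambda\in M^{temp}$.*
2. *No residual hyperplane of $M$ contains $c_M$.*
3. *The center $c_M$ lies in $U$.*

*Proof.* (1) By definition $o(M)\ge\operatorname{codim}M=\operatorname{rank}R_M$. Apply Proposition 3.1 to $R_M$, $-k$ and $c_M$.

(2) Let $L\subset M$ be a hyperplane through $c_M$, and take $v\in V^M\setminus V^L$. The map $\alpha\mapsto-w_M\alpha$ permutes $R_L\setminus R_M$ and preserves $k_\alpha$ and $c_M(\alpha^\vee)$. It reverses the sign of the nonzero number $(\alpha,v)$. So $o(L)-o(M)$ is even, whereas it equals 1 for residual $L$.

(3) We show that $c_M$ lies in the convex hull $\Pi$ of $Wp$. Let $z$ be the point of $\Pi$ nearest to $c_M$, and put $v=c_M-z$. Then $z$ maximizes $(\cdot,v)$ on $\Pi$, so it is a convex combination of maximizing vertices $wp$. Suppose that $(\alpha,v)>0$. Comparing such a vertex with its reflection in $\alpha$ gives $wp(\alpha^\vee)\ge0$, and hence $wp(\alpha^\vee)>|k_\alpha|$. It follows that $c_M(\alpha^\vee)>|k_\alpha|$.

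Thus every root with $|c_M(\alpha^\vee)|=|k_\alpha|$ is orthogonal to $v$. Since $c_M$ lies in the span of such roots, $0=(c_M,v)=(z,v)+|v|^2$. As $0\in\Pi$, we have $(z,v)\ge0$. So $v=0$. ∎

For residual $L$, define a meromorphic function on $L+iV^L$ by
$$\mu_L(\lambda)=\tilde c(\rho(k),k)^2\,\frac{\prod'\Gamma(\lambda(\alpha^\vee)+k_\alpha)}{\prod'\Gamma(\lambda(\alpha^\vee))}=u(\lambda)\,\frac{\prod'\lambda(\alpha^\vee)}{\prod'(\lambda(\alpha^\vee)+k_\alpha)}.\tag{3.2}$$
The products run over $R$, and the prime omits the factors whose argument vanishes identically on $L$. The function
$$u(\lambda)=\tilde c(\rho(k),k)^2\prod_{\alpha\in R}\frac{\Gamma(\lambda(\alpha^\vee)+k_\alpha+1)}{\Gamma(\lambda(\alpha^\vee)+1)}$$
is holomorphic, nowhere zero and of polynomial growth on $U+i\mathfrak a^*$. Note that $\mu_{\mathfrak a^*}=\mu$. We write $f_L$ for the restriction of $|\mu_L|$ to $L^{temp}$.

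Over $U$, the pole order of $\mu_M$ along a hyperplane $L\subset M$ is $o(L)-o(M)$. By Corollary 3.2, *the poles of $\mu_M$ over $U$ are simple, lie exactly over the residual hyperplanes of $M$, and do not meet $M^{temp}$.*

**Lemma 3.3.** *On $L^{temp}$ we have $\mu_L=\epsilon_Lf_L$ for a constant sign $\epsilon_L$. The function $f_L$ is smooth and bounded.*

*Proof.* For $\alpha\notin R_L$ put $g_\alpha=\Gamma(\lambda(\alpha^\vee)+k_\alpha)/\Gamma(\lambda(\alpha^\vee))$. On $L^{temp}$ we have $\overline{g_\alpha}=g_{-w_L^{-1}\alpha}$. The map $\alpha\mapsto-w_L^{-1}\alpha$ exchanges the roots that are positive on a generic $v\in V^L$ with those that are negative on it. Hence $\prod g_\alpha\ge0$. The other factors of $\mu_L$ are nonzero real constants. This gives the sign, and with it the smoothness.

Group the $g_\alpha$ according to the line spanned by $\alpha^\vee|_{V^L}$. The product over one group is a function of one real variable on $L^{temp}$. It has no pole, since $\mu_L$ has none and different groups cannot cancel each other's poles. It tends to 0 at infinity because $k<0$. So each such product is bounded. ∎

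**Proposition 3.4.** *Let $M$ be residual, and let $b\in M\cap U$ lie on no residual hyperplane of $M$. There are rational numbers $a_L$, indexed by the residual $L\subset M$ and with $a_M=1$, such that*
$$\int_{b+iV^M}\psi\,\mu_M\,d\omega_M=\sum_La_L\int_{L^{temp}}\psi\,\mu_L\,d\omega_L$$
*for every rapidly decreasing entire function $\psi$.*

*Proof.* We use induction on $\dim M$, the case of a point being trivial. Move $b$ to $c_M$ along a polygonal path in the convex set $M\cap U$ which crosses the residual hyperplanes transversally and one at a time.

Suppose that the path crosses $L$ at $b'$. Choose $\alpha\in R_L\setminus R_M$ and put $z=\lambda(\alpha^\vee)-L(\alpha^\vee)$. On $M$, each linear factor of $\mu_M$ in (3.2) that vanishes on $L$ is a nonzero rational multiple of $z$. So $(z\mu_M)|_{z=0}$ is a nonzero rational multiple of $\mu_L$. In particular $\mu_L$ has no pole over $b'$. Also, $d\omega_M$ is a rational multiple of $\frac{dz}{2\pi i}\,d\omega_L$. By Cauchy's theorem, the crossing contributes a rational multiple of $\int_{b'+iV^L}\psi\mu_L\,d\omega_L$, to which the induction hypothesis applies. ∎

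## 4. The invariant contour and the Paley–Wiener theorem

For $J\subset S$, let $R_J$ and $W_J$ be the corresponding parabolic subsystem and subgroup. Let $p_J$ be the average of the orbit $W_Jp$. Then $p_J\in U$. Since $W_J$ permutes $R_+\setminus R_J$,
$$p_J(\alpha^\vee)=0\quad(\alpha\in R_J),\qquad p_J(\alpha^\vee)>|k_\alpha|\quad(\alpha\in R_+\setminus R_J).\tag{4.1}$$

**Definition 4.1.** The contour $\mathcal C$ is the formal sum
$$\mathcal C=\sum_{J\subset S}(-1)^{|J|}\sum_{w\in W/W_J}(wp_J+i\mathfrak a^*).$$

It has one term for each face of the convex hull of $Wp$, placed over the barycenter of that face. It is $W$-invariant, and by (4.1) it avoids the poles of $\mu$.

**Lemma 4.2.** *Suppose that $g(\lambda)\prod_{\alpha>0}(\lambda(\alpha^\vee)+k_\alpha)$ is holomorphic and rapidly decreasing on $U+i\mathfrak a^*$. Then*
$$\int_{\mathcal C}g\,d\omega=\int_{p+i\mathfrak a^*}g\,d\omega.$$
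*Moreover, the coefficients of $\mathcal C$ add up to 1.*

*Proof.* Represent each coset in $W/W_J$ by its unique element $w$ with $wJ\subset-R_+$. Let $\alpha>0$. If $w^{-1}\alpha>0$, then $w^{-1}\alpha\notin R_J$, so $wp_J(\alpha^\vee)$ and $wp(\alpha^\vee)$ both exceed $|k_\alpha|$. If $w^{-1}\alpha<0$, both are at most 0. Hence $wp_J$ can be moved to $wp$ without meeting a pole of $g$.

After these moves, $wp+i\mathfrak a^*$ has coefficient $\sum(-1)^{|J|}$, summed over the subsets $J$ of $\{\alpha\in S:w\alpha<0\}$. This is 1 for $w=1$ and 0 otherwise. ∎

For $\phi\in PW^W$, define the wave packet
$$\mathcal J_k\phi(x)=|W|^{-2}\int_{\mathcal C}\phi(\lambda)F(\lambda;x)\mu(\lambda)\,d\omega.\tag{4.2}$$

**Proposition 4.3.** *We have $\mathcal J_k\phi\in C_c^\infty(\mathfrak a)^W$, and for $x\in\mathfrak a_-$,*
$$\mathcal J_k\phi(x)=|W|^{-1}\int_{p+i\mathfrak a^*}\phi(\lambda)\Phi(\lambda;x)\frac{d\omega}{c(\lambda)}.$$

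Thus $\mathcal J_k$ agrees with the wave packet operator of [9].

*Proof.* By Lemma 2.2(1), the integral (4.2) converges in $C^\infty(\mathfrak a)^W$. By (A),
$$F(\lambda;x)\mu(\lambda)=\sum_{w\in W}\frac{\Phi(w\lambda;x)}{c(w\lambda)}.$$
Since $\phi$ and $\mathcal C$ are invariant, all $|W|$ terms contribute equally. By Lemma 2.2(2), we may apply Lemma 4.2 to $\phi\Phi/c$. This gives the formula.

Now move $p$ to $tp$ with $t\ge1$. The function $1/c$ is holomorphic and uniformly bounded on these contours, so $|\mathcal J_k\phi(x)|\le C_xe^{t(r|p|+p(x))}$. As $p$ is strictly dominant, there is an $\epsilon>0$ with $p(x)\le-\epsilon|x|$ on $\mathfrak a_-$. Letting $t\to\infty$ shows that $\mathcal J_k\phi(x)=0$ for $|x|>r|p|/\epsilon$. ∎

**Theorem 4.4.** *The map $\mathcal F_k$ is a bijection from $C_c^\infty(\mathfrak a)^W$ onto $PW^W$, with inverse $\mathcal J_k$.*

*Proof.* Formula (2.3) remains true for our $k$. Indeed, with $k+s$ in place of $k$, both sides are holomorphic for $\operatorname{Re}s>0$ and continuous at $s=0$, and they agree for $s>1$.

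Put $b=\tilde c(\rho(k),k)/\tilde c(\rho(k+1),k+1)\neq0$. Then (2.2) reads
$$G^*F(\lambda,k+1)=b\,F(\lambda,k),\qquad \mu(\lambda,k)\,GF(\lambda,k)=b\,\mu(\lambda,k+1)F(\lambda,k+1).$$
The function $\mu(\cdot,k+1)$ has no poles over $U$, so for this kernel $\mathcal C$ may be replaced by $i\mathfrak a^*$. We obtain
$$\mathcal F_{k+1}G=b\,\mathcal F_k,\qquad G\mathcal J_k=b\,\mathcal J_{k+1}.\tag{4.3}$$
By (D), $\mathcal F_k$ takes values in $PW^W$. By Proposition 4.3 we may compose the two identities, which gives $\mathcal F_k\mathcal J_k=\mathcal F_{k+1}\mathcal J_{k+1}=\mathrm{id}$.

It remains to show that $\mathcal F_k$ is injective. Statement (B) extends to our $k$ by analytic continuation. Its leading coefficient is nonzero, because by Lemma 2.1 none of the gamma factors has an integer argument. So the functions $F(\eta+\rho(k),k)$ span all the $m_\eta$. If $\mathcal F_kf=0$, the invariant, compactly supported measure $f\delta\,dx$ therefore annihilates $e^\eta$ for every $\eta\in P$. By the Stone–Weierstrass theorem, $f=0$. ∎

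## 5. The Plancherel formula and the discrete spectrum

Let $X=\bigcup L^{temp}$ and $\nu_0=\sum\omega_L$, where $L$ runs over the residual subspaces. The measures $\omega_L$ are mutually singular. Put $\phi^*(\lambda)=\overline{\phi(-\bar\lambda)}$. This operation preserves $PW^W$, and by Corollary 3.2(1) we have $\phi^*=\bar\phi$ on $X$ for $\phi\in PW^W$.

**Lemma 5.1.** *Every $h\in C_c(X)^W$ is a limit in $L_2(\nu_0)$ of elements of $PW^W$.*

*Proof.* Dilating a function $\phi\in PW^W$ with $\phi(0)=1$ gives elements of $PW^W$ without zeros on a prescribed compact set. Multiplying these by invariant polynomials, we see that $PW^W$ separates $W$-orbits. Its restriction to $X$ is an algebra closed under conjugation. By the Stone–Weierstrass theorem, it is uniformly dense in $C_0(X)^W$.

Choose $\phi_0\in PW^W$ without zeros on the support of $h$, and $\phi_j\in PW^W$ tending uniformly to $h/\phi_0$. Since $\phi_0\in L_2(\nu_0)$, we get $\phi_0\phi_j\to h$ in $L_2(\nu_0)$. ∎

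**Theorem 5.2 (Plancherel theorem).** *Assume (1.1). There are unique $W$-invariant constants $\gamma_L(k)$, indexed by the residual subspaces, such that the measures*
$$\nu_L=\gamma_L(k)f_L\,\omega_L,\qquad\nu=\sum_L\nu_L$$
*give the inversion formula*
$$f(x)=\int\mathcal F_kf(\lambda)\,F(\lambda,k;x)\,d\nu(\lambda)\qquad(f\in C_c^\infty(\mathfrak a)^W).\tag{5.1}$$
*These constants are rational and nonnegative. They satisfy $\gamma_{\mathfrak a^*}=|W|^{-2}$, and $\gamma_{tL}(tk)=\gamma_L(k)$ for $0<t\le1$. The transform extends to a unitary isomorphism*
$$\mathcal F_k:L_2(\mathfrak a,\delta(k;x)dx)^W\longrightarrow\Big\{\bigoplus_LL_2(L^{temp},\nu_L)\Big\}^W.$$

*Proof.* Apply Proposition 3.4 to each term of $\mathcal C$. This gives rational numbers $a_L$, with $a_{\mathfrak a^*}=|W|^{-2}$, such that
$$|W|^{-2}\int_{\mathcal C}\psi\mu\,d\omega=\sum_La_L\int_{L^{temp}}\psi\mu_L\,d\omega_L\tag{5.2}$$
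for all rapidly decreasing entire $\psi$. The left side is $W$-invariant, so by averaging we may assume that $a_{wL}=a_L$. Put $\gamma_L=\epsilon_La_L$. The right side is then $\int\psi\,d\nu$, where $\nu$ is an invariant signed measure with $|\nu|\le C\nu_0$. Formula (5.1) follows from Theorem 4.4.

Multiply (5.1) by $\bar f\delta$ and integrate. With $\phi=\mathcal F_kf$, Fubini's theorem gives
$$\int_{\mathfrak a}|f|^2\delta\,dx=\int\phi\,\phi^*\,d\nu=\int|\phi|^2\,d\nu.\tag{5.3}$$
By Theorem 4.4, $\phi$ runs through all of $PW^W$. Lemma 5.1 then shows that (5.3) determines $\int|h|^2d\nu$ for every $h\in C_c(X)^W$, and that this number is nonnegative. So the invariant measure $\nu$ is unique and positive. Since the $\omega_L$ are mutually singular and $f_L>0$ almost everywhere, the $\gamma_L$ are unique and nonnegative, and $L_2(\nu)=\bigoplus L_2(\nu_L)$.

By (5.3), $\mathcal F_k$ extends to an isometry into $L_2(\nu)^W$. Its image is closed, and contains $C_c(X)^W$ by Lemma 5.1. Hence it is onto.

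Finally, replace $k$ by $tk$. We may use the point $tp$ and the dilates of the paths chosen in Proposition 3.4. This changes none of the rational factors. The signs $\epsilon_L$ are unchanged too, since they come from the constant linear factors in (3.2). Thus $\gamma_{tL}(tk)=\gamma_L(k)$. ∎

At regular points the constants can be read off from the contour. Let $\xi$ be a regular residual point. By Corollary 3.2(1), exactly $n$ of the functions $\lambda(\alpha^\vee)+k_\alpha$ vanish at $\xi$. Call them $z_j=\lambda(\beta_j^\vee)+k_{\beta_j}$. The $\beta_j$ form a basis of $\mathfrak a^*$. Let $d$ be the index of $\sum\mathbf Z\beta_j^\vee$ in $Q^\vee$.

**Proposition 5.3.** *If $\xi$ is a strictly positive combination of the $\beta_j$, then $\gamma_\xi=|W|^{-2}d^{-1}$. Otherwise $\gamma_\xi=0$.*

*Proof.* Since $\xi$ is regular, every intersection $L$ of hyperplanes $z_j=0$ is residual. If $L\ne\{\xi\}$, Corollary 3.2(2) gives $c_L\neq\xi$, so $|c_L|<|\xi|$. In particular $\xi=\sum s_j\beta_j$ with all $s_j\ne0$. Apply (5.2) to
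$$\psi_t(\lambda)=e^{t(\lambda,\lambda)-t(\xi,\xi)}\prod_{\alpha\in R\setminus\{\beta_1,\dots,\beta_n\}}(\lambda(\alpha^\vee)+k_\alpha),\qquad t>0.$$
This function vanishes on every residual subspace other than the intersections just considered. So as $t\to\infty$, the right side of (5.2) tends to $a_\xi A$, where $A=\psi_t(\xi)\mu_\xi(\xi)\ne0$ is independent of $t$.

Over $U$, the function $\psi_t\mu$ has poles only where some $z_j=0$. For an open orthant $O$ of the coordinates $z_j$, put $I_t(O)=\int_{b+i\mathfrak a^*}\psi_t\mu\,d\omega$ with any $b\in O\cap U$. The $\beta_j$ all lie in the positive system defined by $\xi$. By the invariance of $\mathcal C$, Lemma 4.2 applies to that system. So the left side of (5.2) equals $|W|^{-2}I_t(O_+)$, where $O_+$ is the positive orthant.

Every orthant except $O_\xi=\{s_jz_j>0\text{ for all }j\}$ contains points $b$ arbitrarily near $\xi$ with $|b|<|\xi|$. Thus $I_t(O)\to0$ for $O\ne O_\xi$. If $O_+\ne O_\xi$, we conclude that $a_\xi=0$. If $O_+=O_\xi$, then $I_t(O_+)$ has the same limit as the alternating sum of the $I_t(O)$ over all orthants. Since $d\omega=d^{-1}\prod\frac{dz_j}{2\pi i}$, Cauchy's formula evaluates that sum as $d^{-1}A$. As $\gamma_\xi=|a_\xi|$, the result follows. ∎

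**Corollary 5.4.** *The function $F(\lambda,k)$ is square integrable if and only if $\lambda$ is a residual point with $\gamma_\lambda(k)>0$. In that case*
$$\int_{\mathfrak a}|F(\lambda,k;x)|^2\delta(k;x)\,dx=\frac1{|W\lambda|\,\gamma_\lambda(k)\,f_\lambda(\lambda)}.$$

*Proof.* Such points are exactly the atoms of $\nu$. Let $\lambda$ be one, and let $g$ be the inverse transform of the indicator function of $W\lambda$. For $f\in C_c^\infty(\mathfrak a)^W$,
$$(f,g)=\nu(W\lambda)\,\mathcal F_kf(\lambda)=\nu(W\lambda)\int f\,\overline{F(\lambda)}\,\delta\,dx.$$
So $g=\nu(W\lambda)F(\lambda)$, and $\|g\|^2=\nu(W\lambda)$ gives the formula.

Conversely, let $F(\lambda)$ be square integrable, with transform $h\neq0$. Then $\int\phi\bar h\,d\nu=\phi(-\bar\lambda)$ for $\phi\in PW^W$. If $\phi_1\in PW^W$ vanishes at $-\bar\lambda$, it follows that $\int\phi\phi_1\bar h\,d\nu=0$ for all $\phi$. By density, $\phi_1\bar h=0$. Hence $h$ is concentrated on the orbit of $-\bar\lambda$, which must consist of atoms. By Corollary 3.2(1), this orbit is $W\lambda$. ∎

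**Example 5.5.** For $R=A_1$, put $z=\lambda(\alpha^\vee)$. Condition (1.1) is $-\frac12<k<0$, and
$$\mathcal C=(p+i\mathbf R)+(-p+i\mathbf R)-i\mathbf R.$$
The residual points are $z=\pm k$, each with $\gamma=\frac14$, and $F=1$ there. Corollary 5.4 becomes Euler's integral
$$\int_{\mathbf R}|2\sinh t|^{2k}\,dt=\frac{2\,\Gamma(2k)\Gamma(-k)}{\Gamma(k)}.$$
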